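\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{rem}[teor]{Remark}
\newtheorem{exa}[teor]{Example}
\newenvironment{pf}{\par\medskip\noindent{\bf Proof:\enspace}}{\hfill$\Box$\par\medskip}

\newcommand{\bF}{{\bf F}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cK}{{\cal K}}
\newcommand{\Ghat}{\hat{G}}
\newcommand{\hf}{\hat{f}}
\newcommand{\supp}{{\rm supp}}

\begin{document}
\title{A pigeonhole proof of the sharpened Donoho-Stark uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a nonzero function from a finite abelian group $G$ to a field whose
characteristic does not divide $|G|$. Feng, Hollmann and Xiang proved that
$|\supp(f)||\supp(\hf)|\geq |G|+|\supp(f)|-|H(\supp(f))|$, where $H(S)$ denotes
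the stabilizer of a set $S$, and that the same holds with $f$ and $\hf$
interchanged. We prove both inequalities in one paragraph: list the group with
the support first, and sort the translates of the support by their last element.
The same count determines all functions for which equality holds.
\end{abstract}

\section{Introduction}\label{int}

A nonzero complex function $f$ on a finite abelian group $G$ satisfies
$|\supp(f)||\supp(\hf)|\geq |G|$. This inequality is named after Donoho and Stark
\cite{ds}. It goes back to Matolcsi and Sz\"ucs \cite{mat}, and Smith \cite{smi}
found the extremal functions. Feng, Hollmann and Xiang \cite{fhx} strengthened it,
over every field that admits a Fourier transform, to the pair of inequalities
\begin{align}
|\supp(f)||\supp(\hf)|&\geq |G|+|\supp(\hf)|-|H(\supp(\hf))|,\label{E1}\\
|\supp(f)||\supp(\hf)|&\geq |G|+|\supp(f)|-|H(\supp(f))|,\label{E2}
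\end{align}
where $H(S)$ is the group of translations that map $S$ to itself.

We know of two earlier proofs. The one in \cite{fhx} uses the shifting technique
of Van Lint and Wilson \cite{lw}. It takes an independent set of maximum size,
exchanges one of its elements in all possible ways, and deduces from maximality
that a certain difference set is the complement of the stabilizer. The second is
due to Chen, Fan and Luo \cite{cfl}, who treat all transitive actions of finite
groups. In the abelian case, with $S=\supp(f)$, their argument passes through the
space $W$ spanned by the translates of $f$ that vanish at $0$, and the two
estimates $\dim W\leq|\supp(\hf)|-1$ and $|S|\dim W\geq |G|-|H(S)|$. The shortest
way we know to the second estimate is to show that the supports of these
translates cover exactly $G\setminus H(S)$, and then to extract a basis of $W$
from them, as Goldstein, Guralnick and Isaacs \cite[Theorem~B]{ggi} do for the
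unsharpened inequality.

Both routes select a special family of translates and then work out what it
covers. In Section~\ref{cou}, after fixing notation in Section~\ref{pre}, we show
that both tasks can be dropped. We count the fibers of one explicit map on the
group, and the stabilizer is, by its definition, one of the fibers. The proof
needs no extremal set, auxiliary subspace, choice of basis, induction or lemma on
stabilizers.

The linear algebra that we use is old. Bounding the size of a support through
triangular systems of translates is the idea of \cite{lw} and of Meshulam
\cite{mes}, and counting leading positions is familiar from the row echelon form
and from the footprint bound \cite{gh}. Our contribution is to sort \emph{all}
translates by leading position, in an order that puts the support first.
Section~\ref{shi} relates this to the shift bound.

The problem of characterizing equality in (\ref{E1}) and (\ref{E2}) was posed in
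\cite{fhx}. A necessary and sufficient condition, consisting of a linearity
property of $f$ and a spanning property of its translates, is given in
\cite{cfl}. In Section~\ref{equ} we use our count to list the extremal functions
explicitly. We are not aware of an earlier such list.

\section{Preliminaries}\label{pre}

Throughout, $(G,+)$ is a finite abelian group, $\bF$ is a field whose
characteristic is zero or does not divide $|G|$, and $\bE\supseteq\bF$ is a field
containing a primitive root of unity of order $\exp(G)$. A \emph{character} of an
abelian group is a homomorphism from that group to $\bE^*$. Under pointwise
multiplication, the characters of $G$ form a group $\Ghat$ of order $|G|$, which
we write additively. The Fourier transform of $f:G\to\bF$ and the inversion
formula read
\begin{equation}\label{EF}
\hf(\chi)=\sum_{x\in G}f(x)\chi(-x),\qquad
f(x)=|G|^{-1}\sum_{\chi\in\Ghat}\hf(\chi)\chi(x).
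\end{equation}
The \emph{support} $\supp(u)$ of a function $u$ is the set where it is nonzero.
The \emph{stabilizer} of a subset $S$ of a finite abelian group $A$ is the
subgroup $H(S)=\{a\in A\mid a+S=S\}$. The proof of (\ref{E1}) and (\ref{E2}) uses
nothing else.

For the supplementary results we recall two standard facts. First, a nonempty set
$S$ is a union of cosets of $H(S)$. So $|H(S)|\leq|S|$, with equality exactly when
$S$ is a coset of a subgroup. Second, if $K$ is a subgroup of $G$, then exactly
$|G|/|K|$ characters of $G$ are trivial on $K$, and every other character sums to
zero over $K$. We write $I_S$ for the indicator function of $S$.

\section{Counting translates by their last element}\label{cou}

The following statement covers $f$ and $\hf$ at the same time.

\begin{teor}\label{Tcount}
Let $(A,+)$ be a finite abelian group, let $u:A\to\bE$ be a nonzero linear
combination of $k$ characters of $A$, and let $S=\supp(u)$. Then
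\begin{equation}\label{Ecount}
|A|\leq |H(S)|+(k-1)|S|.
\end{equation}
\end{teor}
\begin{pf}
List the elements of $A$, beginning with those of $S$, and let $m(a)$ be the last
element of $a+S$. The translate $x\mapsto u(x-a)$ is a combination of the same $k$
characters, and its last nonzero entry is at $m(a)$. Vectors whose last nonzero
entries are in different places are linearly independent, so $m$ takes at most $k$
values. Each value $x$ is taken at most $|S|$ times, since $m(a)=x$ implies
$a\in x-S$. The value $m(0)$ is taken just $|H(S)|$ times, since $m(a)=m(0)$ forces
$a+S$ to lie in the initial segment $S$, and so to equal it. Adding up gives
(\ref{Ecount}).
\end{pf}

\begin{teor}[Sharpened Donoho-Stark \cite{fhx}]\label{Tmain}
Every nonzero function $f:G\to\bF$ satisfies (\ref{E1}) and (\ref{E2}).
\end{teor}
\begin{pf}
By (\ref{EF}), $\hf$ is a nonzero combination of the $|\supp(f)|$ characters
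$\chi\mapsto\chi(-x)$ of $\Ghat$ with $x\in\supp(f)$, and $f$ is a combination of
$|\supp(\hf)|$ characters of $G$. Theorem~\ref{Tcount} gives (\ref{E1}) for $u=\hf$
and (\ref{E2}) for $u=f$.
\end{pf}

This completes the proof of the main theorem. The rest of the paper illustrates
the count and draws further consequences from it.

\begin{exa}\rm
Let $A=\bZ_7$ and $S=\{0,3,5,6\}$. This is the support of $\hf$ when $f$ is a word
of the binary Hamming code of length $7$ having only the defining zeros and their
conjugates. For the list $0,3,5,6,1,2,4$ we find
\[
\begin{array}{c|ccccccc}
a&0&1&2&3&4&5&6\\ \hline
m(a)&6&4&2&2&4&4&4
\end{array}
\]
The fibers have sizes $1$, $2$ and $4$, the first being $H(S)=\{0\}$. Inequality
(\ref{Ecount}) reads $7\leq1+4(k-1)$, so $f$ has weight $k\geq3$. The unsharpened
inequality $7\leq4k$ gives only $k\geq2$.
\end{exa}

\begin{rem}\rm
Characters served only to place the translates of $u$ in a space of dimension at
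most $k$. The same proof therefore gives (\ref{Ecount}) for any finite group and
any field, if $k$ is the dimension of the span of the left translates of $u$ and
$H(S)=\{a\mid aS=S\}$. For earlier results in this generality, see \cite{cfl}.
\end{rem}

\section{Subgroups and the shift bound}\label{shi}

The generalized Donoho-Stark principle of \cite[Section~VI]{fhx} concerns the
restriction of $\hf$ to a subgroup. It follows in the same way, and in sharpened
form.

\begin{cor}\label{Csub}
Let $f:G\to\bF$, let $\cK$ be a subgroup of $\Ghat$, and suppose that
$\cN=\supp(\hf)\cap\cK$ is nonempty. Then
\[
|\supp(f)||\cN|\geq|\cK|+|\cN|-|H(\cN)|\geq|\cK|.
\]
In particular, $|\supp(f)||\cN|=|\cK|$ is possible only if $\cN$ is a coset of a
subgroup of $\cK$.
\end{cor}
\begin{pf}
Apply Theorem~\ref{Tcount} to the restriction of $\hf$ to $A=\cK$, with
$k=|\supp(f)|$; the theorem does not require the $k$ characters to be distinct.
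Then use that $|H(\cN)|\leq|\cN|$, with equality only for cosets.
\end{pf}

\begin{rem}\rm
By \cite[Section~V]{fhx}, the shift bound for a function $f$ with
$\supp(\hf)=\cN$ is the greatest length of a sequence of translates of $\cN$ in
which no term is covered by the earlier ones. This is also the greatest number of
values of the map $m$, formed with $S=\cN$, over all orderings of $\Ghat$. Indeed,
translates with distinct last elements, arranged by increasing last element, form
such a sequence. Conversely, given such a sequence, list the elements of its first
term, then the new elements of its second term, and so on, and finally any
remaining elements. The terms then have distinct last elements. Thus the shift
bound corresponds to the best ordering, while (\ref{E1}) already follows from any
ordering that begins with $\cN$.
\end{rem}

\section{The case of equality}\label{equ}

As in \cite{fhx}, we call $f$ \emph{classical} if $|\supp(f)||\supp(\hf)|=|G|$.
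These functions are known \cite{smi}, \cite{ggi}, \cite{fhx}. We include a proof,
close to the one in \cite{ggi}, to keep the paper self-contained.

\begin{lem}\label{Lclass}
A function $f:G\to\bF$ is classical if and only if $f=\lambda\chi I_{a+K}$ with
$\lambda\in\bE^*$, $\chi\in\Ghat$, $a\in G$ and $K$ a subgroup of $G$.
\end{lem}
\begin{pf}
Let $f$ be classical. By (\ref{E2}), its support is a coset $a+K$. There are then
$|G|/|K|=|\supp(\hf)|$ translates of $f$ with disjoint supports, $f$ among them.
They are independent and lie in the span of the characters in $\supp(\hf)$, so
they span that space. Express one such character $\chi$ in terms of them and
restrict to $a+K$. This shows that $\chi$ is a nonzero multiple of $f$ there, so
$f=\lambda\chi I_{a+K}$.

Conversely, for $f=\lambda\chi I_{a+K}$ we have
$\hf(\psi)=\lambda\chi(a)\psi(-a)\sum_{y\in K}\chi(y)\psi(-y)$. This is nonzero for
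exactly the $|G|/|K|$ characters $\psi$ that agree with $\chi$ on $K$.
\end{pf}

To find the other extremal functions, we use the freedom to choose how the list
ends.

\begin{lem}\label{Lequal}
Let $A$, $u$, $k$ and $S$ be as in Theorem~\ref{Tcount}.\\
(i) If equality holds in (\ref{Ecount}) and $S$ is not a coset of a subgroup, then
$k=2$ and $u$ has a zero.\\
(ii) If $u=c_1\chi_1+c_2\chi_2$ with $c_1c_2\neq0$ and $u$ has a zero, then equality
holds in (\ref{Ecount}) with $k=2$.
\end{lem}
\begin{pf}
(i) Since $S$ is not a coset, we have $S\neq A$, and there is a $d\in S-S$ with
$d\notin H(S)$. Suppose that $y$ and $x=y+d$ both lie outside $S$. Choose a list
that begins with $S$ and ends with $y,x$. Then
\[
m^{-1}(y)=(y-S)\setminus(x-S).
\]
The sets $y-S$ and $x-S$ have the same size. They differ because $d\notin H(S)$,
and they intersect because $d\in S-S$. So $y$ is a value of $m$, different from
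$m(0)\in S$, that is taken fewer than $|S|$ times. This makes (\ref{Ecount})
strict, contrary to our assumption.

Hence $d+(A\setminus S)\subseteq S$, which gives $|A|\leq2|S|$. Now
$(k-1)|S|=|A|-|H(S)|$ lies strictly between $0$ and $2|S|$, so $k=2$.

(ii) If $u(z)=0$, put $\lambda=c_1\chi_1(z)=-c_2\chi_2(z)$. Then
\begin{equation}\label{Etwo}
u(x)=\lambda\bigl(\chi_1(x-z)-\chi_2(x-z)\bigr).
\end{equation}
So $A\setminus S=z+K$, where $K$ is the subgroup on which $\chi_1$ and $\chi_2$
agree. A set and its complement have the same stabilizer, so $H(S)=K$ and
$|A|=|H(S)|+|S|$.
\end{pf}

\begin{teor}\label{Tequal}
Let $f:G\to\bF$ be nonzero.\\
(i) Equality holds in (\ref{E1}) if and only if $f$ is classical or
\[
f=\lambda\chi\cdot(I_{\{a\}}-I_{\{b\}})
\]
for some $\lambda\in\bE^*$, $\chi\in\Ghat$ and distinct $a,b\in G$.\\
(ii) Equality holds in (\ref{E2}) if and only if $f$ is classical or
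\[
f(x)=\lambda\bigl(\chi(x-a)-\psi(x-a)\bigr)\qquad(x\in G)
\]
for some $\lambda\in\bE^*$, $a\in G$ and distinct $\chi,\psi\in\Ghat$.
\end{teor}
\begin{pf}
The right-hand sides of (\ref{E1}) and (\ref{E2}) are at least $|G|$, so a
classical function attains both. Take $u=\hf$ and $k=|\supp(f)|$ for (i), and $u=f$
and $k=|\supp(\hf)|$ for (ii). If equality holds in (\ref{Ecount}) and $S=\supp(u)$
is a coset, then $k|S|=|G|$ and $f$ is classical. By Lemma~\ref{Lequal}, a
non-classical $f$ therefore attains equality exactly when $k=2$ and $u$ has a zero.

In (i), this says that $\supp(f)=\{a,b\}$ with $a\neq b$, and that
$f(a)\chi(-a)=-f(b)\chi(-b)$ for some $\chi$. Calling this common value $\lambda$
gives the stated form. In (ii), it says that $\supp(\hf)=\{\chi,\psi\}$ with
$\chi\neq\psi$, and that $f(a)=0$ for some $a$. The stated form is then
(\ref{Etwo}). Conversely, the functions displayed in (i) and (ii) have $k=2$, and
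they satisfy $\hf(\chi)=0$ and $f(a)=0$, respectively.
\end{pf}

\begin{rem}\rm
Up to scaling, translation and multiplication by a character, the two-point
example of \cite[Section~VII]{fhx} is thus the only non-classical case of equality
in (\ref{E1}). That section also considers sets with $B-S=G\setminus H(S)$ and
$|B-S|=|B||S|$, which give near-factorizations. It asks whether they yield a
function with $\supp(f)=S$ and $|\supp(\hf)|=|B|+1$. Such a function would attain
equality in (\ref{E2}), so it can exist only if $S$ is a coset or $|B|=1$.
\end{rem}

\section{Conclusion}\label{con}

The sharpened Donoho-Stark principle is a pigeonhole count of the translates of a
support by their last elements. Placing the support at the start of the list makes
the stabilizer one of the fibers, which proves the inequalities of \cite{fhx}.
Placing two suitable zeros at the end of the list shows that, apart from the
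classical functions, equality occurs only for sums of two characters that have a
zero, and for their Fourier duals.

\end{document}
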